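\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{asu}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
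\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\nablaH}{\nabla_{\rH}}
\newcommand{\divH}{\operatorname{div}_{\rH}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Ill-posedness in the hydrostatic atmosphere]{Ill-Posedness of the Viscous and Heat-Conducting Compressible Primitive Equations: Sharp Thresholds for Large Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cauchy problem with large data is studied for the compressible primitive equations in height coordinates, with gravity, full viscosity, and full diffusion of heat and moisture. It is shown that these equations need not be parabolic. Their type is decided by the zeros of a holomorphic function attached to each vertical column. If all columns are parabolic, the problem is locally well-posed. If one column is of mixed type, generic smooth data admit no classical solution on any time interval, and the hydrostatic approximation fails. Three sharp thresholds follow: the adiabatic exponent $2$ for a dry gas with Fourier's law, the temperature ratio $e^{2\pi}$ for a dry gas with eddy diffusion, and the H\"older exponent $1/2$ for perturbations of moist air at rest.
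\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
\noindent
Large-scale models of the atmosphere replace the vertical momentum equation by the hydrostatic relation
\[
\dz p=-g\rho
\]
between the pressure $p$, the density $\rho$ and gravity $g$. Since the work of Lions, Temam and Wang \cite{LTW}, the resulting primitive equations have mostly been studied in pressure coordinates on a fixed interval. There the flow is incompressible, and the theorem of Cao and Titi \cite{CT} and its moist extension \cite{HKLT} give global strong solutions for data of any size. This reduction freezes the surface pressure, which is not physical; see the discussions in \cite{LT21,HIRZ}. In height coordinates the surface pressure is free. However, once gravity and horizontal heat conduction are both present, well-posedness is known only close to equilibria \cite{Z,MZ}. Whether the large-data theory survives in this setting, even for a short time, has remained open. In this article we show that in general it does not, and we determine where it ends.

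\smallskip\noindent
Our starting point is an idea of Z\"ochling \cite{Z} and of Ma and Z\"ochling \cite{MZ}, which we recall for a dry gas. Hydrostatic balance and the gas law $p=\rho T$ factor the density as
\[
\rho=\bar\rho\,\hat B(T),
\]
where $\bar\rho$ is the vertical average of $\rho$ and $\hat B$ is a nonlocal functional of the temperature alone. The continuity equation then determines the vertical velocity $w$, and the formula for $w$ contains $\dt T$. Once this hidden time derivative is moved to the left-hand side, the temperature equation reads
\[
\cH\,\dt T=d\,\Delta T+\text{terms of lower order},
\]
with the diffusivity $d$ and an operator $\cH$ acting on each vertical column. At a constant state, \cite{MZ} finds $\cH=2-\cP$ with a projection $\cP$, so the equation is parabolic.

\smallskip\noindent
We carry out this reduction at an arbitrary profile. The advection term $w\,\dz T$ then enters $\cH$ as well. Physically, horizontal conduction heats a column, the column expands, and the expansion lifts the temperature profile. This changes the temperature at a fixed height and feeds back into the horizontal conduction. The feedback can give $\cH^{-1}d$ an eigenvalue $\lambda$ with negative real part, so that a backward heat equation is hidden in the system. For constant $d$ and adiabatic exponent $\gamma$, for example, such eigenvalues are the solutions of
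\[
\int_0^1\frac{T(z)^{-c}}{p(z)}\,\rd z=0,\qquad c=\frac{d}{d-\gamma\lambda}.
\]
In a moist atmosphere the exponent $c\log T$ is replaced by the line integral of a differential form which is not closed. Many small loops of temperature and humidity then add up. As a result, ill-posed data exist arbitrarily close to equilibrium in $\rC^\vartheta$ for every $\vartheta<1/2$. They can be chosen at rest and stably stratified, so the cause is neither shear nor convection.

\smallskip\noindent
We next place the result in the literature. For barotropic flows, local well-posedness is due to Liu and Titi \cite{LT21}, who also justified the hydrostatic limit \cite{LT24}. Hieber, Iida, Roy and Z\"ochling \cite{HIRZ} introduced Lagrangian coordinates along the vertically averaged flow. Large barotropic data have recently been treated globally in time, by strong solutions in two dimensions \cite{G2} and by weak solutions in three dimensions \cite{W3}. For non-isentropic flows, the closest results are the small-data theorems in \cite{Z,MZ} and the local theory of Klein, Li, Liu and Titi \cite{KLLT}, which has only vertical heat diffusion and no gravity.

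Ill-posedness of hydrostatic equations is known in the absence of horizontal dissipation, where it is caused by unstable shear flows \cite{Re,HN,BCE}. In the incompressible case, horizontal viscosity and diffusion remove it and even give global regularity \cite{CLT}. In our setting, horizontal diffusion is the cause of ill-posedness.

\smallskip\noindent
Several tools are borrowed. The boundary value problem for $w$ is a form of Richardson's equation \cite{Ri}. Indefinite Lyapunov forms are classical \cite{DK}. Deducing non-existence from a hidden smoothing property goes back to Hadamard; see \cite{Me,LMX} for nonlinear versions. The effect of fast loops on ordinary differential equations is known from \cite{KJ}, and the role of the exponent $1/2$ from Young's integral \cite{Yo}.

\medskip\noindent
Section~\ref{sec:model} introduces the models and reduces them by means of the density representation. The results are stated in Section~\ref{sec:main}. Section~\ref{sec:lagrange} passes to Lagrangian coordinates. Section~\ref{sec:linear} contains the linear theory, and Section~\ref{sec:type} determines the type of the columns in each model. The nonlinear estimates follow in Section~\ref{sec:nonlinear}, and the proofs are completed in Section~\ref{sec:proof}.

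\section{Description of the models}\label{sec:model}
\noindent
Let $\T=\R/\mathbb Z$ and $\Omega=\T^2\times(0,1)$, with points $(x,z)$. The velocity is $u=(v,w)$, the material derivative is $\rD_t=\dt+v\cdot\nablaH+w\,\dz$, and $\bar f=\int_0^1f\,\rd z$. The viscous operator is
\[
\cL v=\mu\Delta v+\mu'\nablaH\divH v,\qquad \mu>0,\quad \mu+\mu'>0 .
\]
We collect the temperature and the moisture variables in a vector $Y=(T,q)\in\R^n$, where $n=1$ for a dry gas. For $g\ge0$ we consider
\begin{equation}\label{eq:system}
\left\{\begin{aligned}
\rD_t\rho+\rho\div u&=0,\\
m(Y)\rho\,\rD_tv-\cL v+\nablaH p&=F_v,\\
\dz p&=-g\,m(Y)\rho,\\
\rD_tY+\mathsf e(Y)\div u-\sK(\rho,Y)\Delta Y&=F_Y,\\
p&=\rho\,\Theta(Y),
\end{aligned}\right.
\end{equation}
with the boundary conditions
\begin{equation}\label{eq:bc}
w=0,\qquad \dz v=0,\qquad \dz Y=0\qquad\text{at } z=0,1 .
\end{equation}
The vector $Y$ takes values in an open set $\cO\subset\R^n$. We put
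\[
\ell:=\nabla_Y\log\Theta,\qquad \gamma:=1+\ell\cdot\mathsf e .
\]

\begin{asu}\label{asu:structure}
The functions $\Theta>0$, $m>0$, $\mathsf e=(\mathsf e_1,0,\dots,0)^\top$ and $\sK$ are real analytic for $\rho>0$ and $Y\in\cO$. The function $m$ does not depend on $T$, and $\gamma>1$. The matrix $\sK$ is upper triangular with positive diagonal entries $d_1,\dots,d_n$. The terms $F_v$ and $F_Y$ are polynomials of degree at most two in $(\nabla\rho,\nabla v,\nabla Y)$, affine in $\nabla\rho$, with coefficients smooth in $(t,x,z,\rho,v,Y)$.
\end{asu}

\noindent
This allows the Coriolis force, smooth sources and viscous heating. We have four models in mind. In the first three, $m=1$ and $\Phi$ is any quadratic form in $\nabla v$, such as zero or the viscous dissipation. The constants $\kappa$ and $\kappa_q$ are positive.

\smallskip\noindent
(M1) \emph{Dry gas with Fourier's law.} Here $p=\rho T$, the exponent $\gamma$ is constant, $c_v=1/(\gamma-1)$, and
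\[
c_v\rho\,\rD_tT+p\div u=\kappa\Delta T+\Phi .
\]
Thus $\mathsf e=(\gamma-1)T$ and $d_1=\kappa/(c_v\rho)$.

\smallskip\noindent
(M2) \emph{Dry gas with eddy diffusion.} This is (M1) with $\div(\kappa\rho\nabla T)$ in place of $\kappa\Delta T$. The diffusivity $d_1=\kappa/c_v$ is constant.

\smallskip\noindent
(M3) \emph{Humid air with the laws of Fourier and Fick.} Let $R$ and $c_v$ be positive affine functions of the specific humidity $q\in(0,1)$. Put $c_p=c_v+R$ and $p=\rho RT$. The equations are
\[
\rho\,\rD_tq=\kappa_q\Delta q,\qquad
\rho\,\rD_t(c_vT)+p\div u=\div(\kappa\nabla T+\kappa_qc_p'T\nabla q)+\Phi .
\]
We assume $R'>0\ge(R/c_p)'$, which holds for water vapor in air. Here
\[
\mathsf e_1=\frac{RT}{c_v},\qquad \gamma=\frac{c_p}{c_v},\qquad
\sK=\frac1\rho\begin{pmatrix}\kappa/c_v&\kappa_qR'T/c_v\\0&\kappa_q\end{pmatrix}.
\]

\smallskip\noindent
(M4) \emph{The cloud model of \cite{MZ}}, in the normalization used there. Now $\rho$ is the density of dry air, $Y=(T,q_{\mathrm v},q_{\mathrm c},q_{\mathrm r})$, and
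\[
\Theta=(1+q_{\mathrm v})T,\quad m=1+q_{\mathrm v}+q_{\mathrm c}+q_{\mathrm r},\quad
\mathsf e_1=\frac\Theta m,\quad \sK=\operatorname{diag}\Big(\frac1m,1,1,1\Big).
\]
We take $\cO=J\times(0,1)^3$, where $J\subset(0,\infty)$ is an open interval of temperatures on which the saturation mixing ratio vanishes. The phase change terms are smooth on this set.

\medskip\noindent
We now eliminate $p$ and $w$, following \cite{MZ}. Integration of the hydrostatic relation gives
\begin{equation}\label{eq:factor}
\rho=\bar\rho\,\hat B(Y),\qquad \hat B=\frac{B}{\bar B},\qquad
B=\frac1{\Theta(Y)}\exp\Big(-g\int_0^z\frac{m(Y)}{\Theta(Y)}\,\rd z'\Big).
\end{equation}
The continuity equation and the boundary conditions for $w$ are together equivalent to
\begin{equation}\label{eq:avg}
\dt\bar\rho+\divH(\bar\rho\,b)=0,\qquad b:=\overline{\hat Bv},\qquad w=\omega[\dt Y]+w_1,
\end{equation}
where, with $D\hat B$ the derivative of $\hat B$ with respect to $Y$,
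\begin{align*}
\omega[h]&:=-\frac1{\hat B}\int_0^zD\hat B[h]\,\rd z',\\
w_1&:=-\frac1{\hat B}\int_0^z\Big(\hat B\,(v-b)\cdot\nablaH\log\bar\rho+\divH(\hat Bv)-\hat B\divH b\Big)\rd z' .
\end{align*}
The equation for $Y$ becomes
\begin{equation}\label{eq:HY}
\cH\,\dt Y=\sK\Delta Y+G_0,\qquad \cH h:=h+\mathsf e\,\dz\omega[h]+\omega[h]\,\dz Y,
\end{equation}
with $G_0=F_Y-v\cdot\nablaH Y-w_1\dz Y-\mathsf e\,(\divH v+\dz w_1)$.

A \emph{column} is a pair $(\bar\rho,Y)$ with $\bar\rho>0$ and $Y\in\rC^1([0,1];\cO)$. It determines $\rho$ and $p$ through \eqref{eq:factor}. On a column, a prime denotes $\dz$.

\begin{lem}\label{lem:inverse}
For every column, $\cH$ is an isomorphism of $\rL^2(0,1;\R^n)$, and
\[
\cH^{-1}f=f-\mathsf e\,(\cW f)'-Y'\,\cW f,\qquad \omega[\cH^{-1}f]=\cW f .
\]
Here $\cW f=\omega$ is given by the unique solution $(\omega,\varpi)$ of
\begin{equation}\label{eq:richardson}
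\gamma\omega'=\ell\cdot f+\frac\varpi p,\qquad \varpi'=g\rho\,\nabla m\cdot f,\qquad \omega(0)=\omega(1)=0 .
\end{equation}
\end{lem}

\begin{proof}
Problem \eqref{eq:richardson} is solved by two integrations. The condition $\omega(1)=0$ fixes $\varpi(0)$, because $\int_0^1(\gamma p)^{-1}\rd z>0$.

Let $\dot\rho$ and $\dot p$ be the derivatives of $\rho$ and $p$ with respect to $Y$ in the direction $h$. Put $\omega=\omega[h]$ and $f=\cH h$. Since $\hat B$ has average one, $\omega(0)=\omega(1)=0$. Moreover,
\[
(\rho\omega)'=-\dot\rho,\qquad \frac{\dot p}p=\frac{\dot\rho}\rho+\ell\cdot h,\qquad
\dot p'=-g\,(m\dot\rho+\rho\,\nabla m\cdot h).
\]
Hence $\varpi:=-(\dot p+\omega p')$ satisfies
\[
\frac\varpi p=\omega'-\ell\cdot(h+\omega Y'),\qquad \varpi'=g\rho\,\nabla m\cdot(h+\omega Y').
\]
As $h+\omega Y'=f-\mathsf e\,\omega'$ and $\nabla m\cdot\mathsf e=0$, this is \eqref{eq:richardson}. The stated formula is therefore a left inverse of $\cH$. Finally, $\cH$ differs from the invertible multiplication by $I+\mathsf e\otimes\ell$ by a compact operator. It has index zero and is thus invertible.
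\end{proof}

\noindent
The central object of this article is the operator
\[
\cA:=\cH^{-1}\sK\quad\text{on }\rL^2(0,1;\mathbb C^n).
\]
By \eqref{eq:HY} we have $w=w_1+\cW(\sK\Delta Y+G_0)$. Hence the terms of second order in the equation for $U=(v,Y)$ are
\begin{equation}\label{eq:principal}
\bA U:=\Big(\frac{\cL v}{m\rho}-\dz v\;\cW\sK\Delta Y,\ \cA\,\Delta Y\Big).
\end{equation}
We regard $\bA$ as a linear operator acting on the second derivatives, with coefficients depending on $\bar\rho$, $U$ and $\dz U$.

\section{Main results}\label{sec:main}
\noindent
We first fix the class of data. No smallness is required.

\begin{asu}\label{asu:data}
The datum satisfies $0<\bar\rho_0\in\rC^\infty(\T^2)$ and $U_0=(v_0,Y_0)\in\rC^\infty(\overline\Omega;\R^2\times\cO)$, with $\dz U_0=0$ at $z=0,1$. The initial density is $\bar\rho_0\hat B(Y_0)$.
\end{asu}

\noindent
We say that $(\rho,u,Y)$ is \emph{bounded by $N$} if the functions
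\[
\rho,\ \rho^{-1},\ \dt\rho,\ \nabla\rho,\quad U,\ \dt U,\ \nabla U,\ \nabla^2U,\quad w,\ \dz w,\quad
\operatorname{dist}(Y,\R^n\setminus\cO)^{-1}
\]
are bounded by $N$ almost everywhere. A \emph{regular solution} on $[0,\tau]$ is a triple which is bounded by some $N$, satisfies \eqref{eq:system} almost everywhere as well as \eqref{eq:bc}, and attains the datum. Every solution that is classical on $[0,\tau]\times\overline\Omega$ is regular.

\begin{defn}
A column is \emph{parabolic} if the spectrum of $\cA$ lies in $\{\Re\lambda>0\}$. It is \emph{of mixed type} if the spectrum meets $\{\Re\lambda<0\}$ but not the imaginary axis.
\end{defn}

\noindent
The columns of a datum are the pairs $(\bar\rho_0(x),Y_0(x,\cdot))$ with $x\in\T^2$. Their type decides solvability.

\begin{thm}[Non-existence]\label{thm:ill}
Let Assumption~\ref{asu:structure} hold, and fix $\bar\rho_0$ and $v_0$. Let $\mathcal U$ be the set of all $Y_0$ as in Assumption~\ref{asu:data} for which at least one column is of mixed type. Then $\mathcal U$ is open in the $\rC^\infty$-topology. Those $Y_0\in\mathcal U$ for which a regular solution exists on $[0,\tau]$ for some $\tau>0$ form a meagre subset. In particular, data without any regular solution are dense in $\mathcal U$.
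\end{thm}

\begin{thm}[Well-posedness]\label{thm:well}
Let Assumptions~\ref{asu:structure} and \ref{asu:data} hold, and let all columns of the datum be parabolic. Then there is $\tau>0$ such that \eqref{eq:system}--\eqref{eq:bc} has a unique regular solution on $[0,\tau]$. The same $\tau$ and the same bound can be used on a $\rC^\infty$-neighborhood of the datum. On this neighborhood $(\rho,v,Y)$ depends continuously on the datum in the uniform norm.
\end{thm}

\noindent
We call a datum \emph{well-posed} if the conclusion of Theorem~\ref{thm:well} holds. We call it \emph{unsolvable} if it admits no regular solution on any time interval.

\begin{thm}[Sharp thresholds]\label{thm:sharp}\mbox{}
\begin{enumerate}[(a)]
\item Consider \emph{(M1)}. If $g=0$ or $\gamma\le2$, every datum is well-posed. If $g>0$ and $\gamma>2$, there are unsolvable data.
\item Consider \emph{(M2)}, and data with $\max_zT_0(x,z)\le K\min_zT_0(x,z)$ for all $x$. If $K\le e^{2\pi}$, all of them are well-posed. If $K>e^{2\pi}$, some of them are unsolvable.
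\item Consider \emph{(M3)} or \emph{(M4)}, constants $\bar\rho^*>0$ and $Y^*\in\cO$, and data with
\[
\|\bar\rho_0-\bar\rho^*\|_{\rL^\infty}+\|Y_0-Y^*\|_{\rC^\vartheta(\overline\Omega)}\le\eps .
\]
If $1/2<\vartheta<1$ and $\eps$ is small, all of them are well-posed. If $0<\vartheta<1/2$, then for every $\eps>0$ some of them are unsolvable.
\end{enumerate}
In each case the unsolvable data can be chosen with $v_0=0$ and constant $\bar\rho_0$. For \emph{(M4)} with $g>0$ they can also be chosen stably stratified, that is, with $\dz\log(m\rho)<\gamma^{-1}\dz\log p$ on $\overline\Omega$.
\end{thm}

\noindent
The hydrostatic relation is usually derived, for a small aspect ratio $\delta$, from a vertical momentum equation
\begin{equation}\label{eq:vertical}
\delta^2\big(m\rho\,\rD_tw-\cL_3u\big)+\dz p=-gm\rho ,
\end{equation}
where $\cL_3$ is a linear viscous operator with constant coefficients.

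\begin{cor}[Failure of the hydrostatic approximation]\label{cor:limit}
Let an unsolvable datum be given, and let $\tau,N>0$. Replace the third equation of \eqref{eq:system} by \eqref{eq:vertical}. Then there is no sequence of solutions on $[0,\tau]$ with $\delta\to0$, subject to \eqref{eq:bc} and bounded by $N$, for which the initial values of $(\rho,v,Y)$ converge uniformly to that datum.
\end{cor}

\noindent
Let us state the limits of these results. Individual columns with spectrum on the imaginary axis are not classified, and the endpoint $\vartheta=1/2$ is not treated. Global existence for large parabolic data remains open. The columns of mixed type that we construct have large temperature contrasts or very many layers, and we do not claim that they occur in the real atmosphere.

\section{Lagrangian formulation of the model}\label{sec:lagrange}
\noindent
As in \cite{HIRZ,MZ}, we follow the flow of the averaged field $b$ from \eqref{eq:avg},
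\[
\dt X(t,x)=b(t,X(t,x)),\qquad X(0,x)=x .
\]
By \eqref{eq:factor}, the field $b$ is a functional of $U$ alone. For a regular solution bounded by $N$ it is therefore bounded in $\rL^\infty(0,\tau;\rW^{2,\infty})$, although $\bar\rho$ is only Lipschitz. For $t\le\min\{\tau,1\}$ it follows that
\begin{equation}\label{eq:flow}
|\nablaH X-I|+|\nablaH^2X|\le C_Nt,\qquad |(\nablaH X)^{-1}|\le C_N,\qquad
\bar\rho\circ X=\frac{\bar\rho_0}{\det\nablaH X}.
\end{equation}
From now on $U$ stands for $U(t,X(t,x),z)$. The functions $\dt U$ and $\nabla^2U$ remain bounded, and the boundary conditions are unchanged.

We need only the form of the transformed equations. A \emph{coefficient} is a function obtained from
\[
t,\quad z,\quad X,\quad\nablaH X,\quad\bar\rho_0,\quad\nablaH\bar\rho_0,\quad U,\quad\nabla U
\]
by finitely many compositions with smooth functions and integrations $\int_0^z$ or $\int_0^1$. A \emph{column operator} is a finite sum of products of these integrations and of multiplications by coefficients. By Lemma~\ref{lem:inverse}, $\cW$ and $\cH^{-1}$ are column operators.

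The change of variables replaces $\nablaH$ by $(\nablaH X)^{-\top}\nablaH$. The equations are affine in $\nablaH\bar\rho$, and by \eqref{eq:flow} this gradient is affine in $\nablaH^2X$. The system thus takes the form
\begin{equation}\label{eq:lagrange}
\dt X=b(U),\qquad \dt U=\bA(X,U)U+\cB_1\nablaH^2X+G_1 .
\end{equation}
Differentiating the first equation twice, we also obtain
\begin{equation}\label{eq:lagrange2}
\dt\nablaH^2X=\cB_2\nablaH^2U+G_2 .
\end{equation}
Here $\cB_1,\cB_2$ are column operators and $G_1,G_2$ are coefficients. The operator $\bA(X,U)$ is the part of second order of the transform of \eqref{eq:principal}. It is a column operator applied to $\nabla^2$.

We write $\bA_0$ for its value at $t=0$. The bounds on $\dt U$ and $\dz^2U$ give, by interpolation, $|\dz U(t)-\dz U_0|\le C_Nt^{1/2}$. Together with \eqref{eq:flow}, this yields
\begin{equation}\label{eq:close}
\|(\bA(X,U)(t)-\bA_0)h\|_{\rL^2(\Omega)}\le C_Nt^{1/2}\|h\|_{\rH^2(\Omega)} .
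\end{equation}

\section{Linear Theory}\label{sec:linear}
\noindent
We first reduce the spectral problem for $\cA$ to a scalar equation. For a column and $\Re\lambda\le0$, put
\[
\sR:=\sK(\sK-\lambda)^{-1},\qquad c:=\frac{d_1}{d_1-\gamma\lambda},\qquad
k:=\frac{d_1-\lambda}{d_1-\gamma\lambda}=\frac{1+(\gamma-1)c}\gamma .
\]
Since $\Re(1/c)\ge1$, we have
\begin{equation}\label{eq:disc}
0<|c|^2\le\Re c,\qquad |\Im c|\le\tfrac12,\qquad \Re k\ge\gamma^{-1}.
\end{equation}
Let $(\omega,\varpi)$ solve
\begin{equation}\label{eq:ode}
\omega'=k\,(\ell\cdot\sR Y')\,\omega+\frac kp\,\varpi,\qquad
\varpi'=g\rho\,(\nabla m\cdot\sR Y')\,\omega,\qquad (\omega,\varpi)(0)=(0,1).
\end{equation}
The \emph{determinant} of the column is $\fD(\lambda):=\omega(1)$. It is holomorphic near $\{\Re\lambda\le0\}$.

\begin{lem}\label{lem:det}
The spectrum of $\cA$ in $\{\Re\lambda\le0\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. These are the zeros of $\fD$. Columns with constant $Y$ are parabolic. The parabolic columns and the columns of mixed type form open subsets of $(0,\infty)\times\rC^1([0,1];\cO)$.
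\end{lem}

\begin{proof}
By Lemma~\ref{lem:inverse}, $\cA$ differs by a compact operator from multiplication by
\begin{equation}\label{eq:M}
M:=(I-\gamma^{-1}\mathsf e\otimes\ell)\,\sK .
\end{equation}
This matrix is upper triangular with diagonal $(d_1/\gamma,d_2,\dots,d_n)$. The analytic Fredholm theorem gives the first assertion.

With $f=\sK h$ and $\omega=\cW f$, the equation $\cA h=\lambda h$ is equivalent to $f=\sR(\mathsf e\,\omega'+Y'\omega)$. We insert this into \eqref{eq:richardson} and use $\sR\mathsf e=d_1(d_1-\lambda)^{-1}\mathsf e$. The result is the differential system in \eqref{eq:ode} with $\omega(0)=\omega(1)=0$. Conversely, a nontrivial solution of this boundary value problem defines a function $f\ne0$ and hence an eigenfunction. Such a solution exists exactly when $\fD(\lambda)=0$.

If $Y'=0$, then $\fD=\int_0^1k/p\,\rd z$ has positive real part by \eqref{eq:disc}. Openness follows from the continuous dependence of $\cA$, and of its Riesz projections, on the column.
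\end{proof}

\noindent
The next inequality is used for both Theorem~\ref{thm:ill} and Theorem~\ref{thm:well}. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $\rL^2$. The space $\rH^2_{\mathrm N}$ consists of the functions in $\rH^2(\Omega)$ with $\dz h=0$ at $z=0,1$.

\begin{lem}\label{lem:energy}
Let a datum be given, and assume one of the following.
\begin{enumerate}[(i)]
\item All columns are parabolic, and $\Sigma=\T^2$.
\item The column at $x_0$ is of mixed type, and $\Sigma$ is a sufficiently small disc around $x_0$.
\end{enumerate}
Then there are a bounded quadratic form $\cE$ on $\rH^1(\Omega;\R^{2+n})$ and constants $C,\eps_0>0$ with the following property. Let $\bA(t)$ be operators with $\|(\bA(t)-\bA_0)h\|\le\eps_0\|h\|_{\rH^2}$. Then
\begin{equation}\label{eq:energy}
\frac{\rd}{\rd t}\cE(h)+\|h\|_{\rH^2}^2\le C\big(\|\dt h-\bA(t)h\|^2+\|h\|^2\big)
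\end{equation}
for all $h\in\rH^1(0,\tau;\rL^2)\cap\rL^2(0,\tau;\rH^2_{\mathrm N})$ supported in $\Sigma\times[0,1]$.

In case \emph{(i)}, $\cE(h)$ is equivalent to $\|h\|_{\rH^1}^2$. In case \emph{(ii)}, there is $\phi\in\rC_c^\infty((0,1);\R^n)$ such that
\begin{equation}\label{eq:negative}
\cE\big((0,\psi\phi)\big)\le-\|\nablaH\psi\|^2+C\|\psi\|^2\qquad\text{for all }\psi\in\rC_c^\infty(\Sigma).
\end{equation}
\end{lem}

\begin{proof}
It suffices to take $\bA(t)=\bA_0$. The perturbation can then be absorbed, after doubling $\cE$.

\smallskip\noindent
\textbf{Step 1.} \emph{A symmetrizer.}
The matrices $M(x,z)$ are upper triangular with positive diagonal. Hence, for large $r$, the constant matrix $\sS_0=\operatorname{diag}(r,r^2,\dots,r^n)$ makes $\mathsf G:=\sS_0M+M^\top\sS_0$ uniformly positive definite.

Fix a column which is parabolic or of mixed type. Let $\cP_\pm$ be the Riesz projections of $\cA$ for $\{\pm\Re\lambda>0\}$, and put $E_\pm(t)=e^{\mp t\cA}\cP_\pm$. These real operators decay exponentially as $t\to\infty$. Define
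\[
\sS:=\int_0^\infty\big(E_+(t)^*\mathsf GE_+(t)-E_-(t)^*\mathsf GE_-(t)\big)\,\rd t .
\]
Then
\begin{equation}\label{eq:lyapunov}
\sS\cA+\cA^*\sS=\cP_+^*\mathsf G\cP_++\cP_-^*\mathsf G\cP_-\ge c_0>0 .
\end{equation}
The operator $\sS$ is positive definite if $\cP_-=0$, and it is negative definite on the range of $\cP_-$. We have $\sS_0=\int_0^\infty e^{-tM^\top}\mathsf Ge^{-tM}\rd t$. Since $e^{-t\cA}-e^{-tM}$ is compact and $\cP_-$ has finite rank, $\sS-\sS_0$ is compact on $\rL^2(0,1)$.

The lower bound in \eqref{eq:lyapunov} persists for nearby columns. In case (ii) we use the operator $\sS$ belonging to $x_0$ on all of $\Sigma$. In case (i) we glue finitely many such operators with a smooth partition of unity in $x$.

\smallskip\noindent
\textbf{Step 2.} \emph{Temperature and moisture.}
Let $\dt h=\cA\Delta h+f$, and put
\[
\cE_Y(h)=\langle\sS\nablaH h,\nablaH h\rangle+\langle\sS_0\dz h,\dz h\rangle .
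\]
Integration by parts gives
\[
\frac12\frac{\rd}{\rd t}\cE_Y(h)=-\langle\cA\Delta h+f,\ \sS\Delta h+\mathcal Rh\rangle,\qquad
\mathcal Rh=(\sS_0-\sS)\dz^2h+\nablaH\sS\cdot\nablaH h .
\]
For each of the finitely many operators $\sS$ from Step 1, $(\sS_0-\sS)\dz^2$ is compact from $\rH^2(0,1)$ to $\rL^2(0,1)$. Ehrling's lemma and interpolation therefore give $\|\mathcal Rh\|\le\eps\|h\|_{\rH^2}+C_\eps\|h\|$ for every $\eps>0$. On $\rH^2_{\mathrm N}$ we have $\|\Delta h\|=\|\nabla^2h\|$. With \eqref{eq:lyapunov} we obtain
\[
\frac{\rd}{\rd t}\cE_Y(h)+c_1\|h\|_{\rH^2}^2\le C(\|f\|^2+\|h\|^2).
\]

\smallskip\noindent
\textbf{Step 3.} \emph{The full operator.}
Now let $h=(h_v,h_Y)$ and $\dt h=\bA_0h+f$. Put $\cE_v=\mu\|\nabla h_v\|^2+\mu'\|\divH h_v\|^2$. Expansion in Fourier and cosine series shows that $\cE_v\ge c_2\|\nabla h_v\|^2$ and $\|\cL h_v\|\ge c_2\|\nabla^2h_v\|$. Testing the first component with $-\cL h_v$ gives
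\[
\frac{\rd}{\rd t}\cE_v+c_3\|h_v\|_{\rH^2}^2\le C\big(\|f\|^2+\|h_Y\|_{\rH^2}^2+\|h\|^2\big).
\]
Hence $\cE=C_1(\cE_v+C_2\cE_Y(h_Y))+\|h\|^2$ satisfies \eqref{eq:energy}, if first $C_2$ and then $C_1$ are chosen large. In case (i) it is equivalent to $\|h\|_{\rH^1}^2$. In case (ii), by density there is a real $\phi\in\rC_c^\infty$ with $\langle\sS\phi,\phi\rangle<0$. A multiple of it satisfies \eqref{eq:negative}.
\end{proof}

\noindent
For the existence proof we add five horizontal derivatives. Let
\[
\cX_j:=\{f:\ \nablaH^if\in\rH^j(\Omega)\text{ for }0\le i\le5\},\qquad
\cX_\infty:=\rL^\infty(0,1;\rH^5(\T^2)),
\]
where $j=0,1,2$. Put $\E_0:=\rL^2(0,\tau;\cX_0)$. Let $\E_1$ be the space of all $h\in\rH^1(0,\tau;\cX_0)\cap\rL^2(0,\tau;\cX_2\cap\rH^2_{\mathrm N})$ with $h(0)=0$. It embeds into $\rC([0,\tau];\cX_1)$ with a constant independent of $\tau$.

\begin{lem}\label{lem:maxreg}
If all columns are parabolic, then $\dt-\bA_0\colon\E_1\to\E_0$ is an isomorphism. Its inverse is bounded uniformly for $\tau\le1$.
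\end{lem}

\begin{proof}
Since $\sS$ is positive definite, the proof of Lemma~\ref{lem:energy} applies uniformly to the operators $(1-\theta)\bA_0+\theta\operatorname{diag}(\cL,\Delta)$ with $\theta\in[0,1]$. Gronwall's inequality gives a uniform a priori estimate in $\rH^1(0,\tau;\rL^2)\cap\rL^2(0,\tau;\rH^2_{\mathrm N})$. For $\theta=1$ the problem is solved by Fourier series. The method of continuity then solves it for $\theta=0$. The coefficients are smooth, so horizontal difference quotients yield the five additional derivatives.
\end{proof}

\section{The type of a column}\label{sec:type}
\noindent
To find a column of mixed type, it is enough to find one zero of $\fD$ in the open left half-plane.

\begin{lem}\label{lem:crossing}
Let $\Psi$ be a real analytic map from a convex open neighborhood of $0\in\R^l$ into $\cO$. Let $y$ be a smooth function on $[0,1]$ with values in this neighborhood. If the determinant of $(\bar\rho,\Psi(y))$ has a zero with $\Re\lambda<0$, then $(\bar\rho,\Psi(\sigma y))$ is of mixed type for some $\sigma\in(0,1)$.
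\end{lem}

\begin{proof}
The determinant is analytic in $(\sigma,\lambda)$, and its zeros in $\{\Re\lambda\le0\}$ stay in a bounded set. Let $\sigma_1$ be the supremum of those $\sigma\in[0,1]$ for which the column is parabolic. By Lemma~\ref{lem:det} and Hurwitz's theorem, $0<\sigma_1<1$. At $\sigma_1$ there are zeros on the imaginary axis, but none to the left of it.

For $\sigma$ near $\sigma_1$, let $\lambda_1,\dots,\lambda_r$ be the zeros close to these imaginary ones. They include all zeros in $\{\Re\lambda\le0\}$. By the Weierstrass preparation theorem they are the roots of a monic polynomial with analytic coefficients. Hence
\[
P(\sigma)=\prod_{i,j=1}^r\big(\lambda_i+\overline{\lambda_j}\big)
\]
is real analytic. It does not vanish at parabolic $\sigma$, and these accumulate at $\sigma_1$. So $P(\sigma)\ne0$ for all $\sigma$ slightly larger than $\sigma_1$. Such a column has no imaginary zero and is not parabolic.
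\end{proof}

\noindent
For a dry gas, $\varpi=1$ and $k\,\ell\cdot\sR Y'=c\,(\log T)'$ in \eqref{eq:ode}. Therefore
\begin{equation}\label{eq:dry}
\fD(\lambda)=\int_0^1\frac kp\,\exp\Big(\int_z^1c\,(\log T)'\,\rd z'\Big)\rd z .
\end{equation}
All columns constructed below are smooth and satisfy $Y'(0)=Y'(1)=0$. For a dry gas we apply Lemma~\ref{lem:crossing} with $\Psi(y)=T(0)+y$.

\begin{prop}\label{prop:fourier}
In \emph{(M1)}, every column is parabolic if $g=0$ or $\gamma\le2$. If $g>0$ and $\gamma>2$, there is a column of mixed type.
\end{prop}

\begin{proof}
Put $V=1/\rho$ and $\Lambda=\gamma c_v\lambda/\kappa$, so that $c=V/(V-\Lambda)$. Since $T=pV$ and $(\log p)'=-g/T$,
\[
c\,(\log T)'=\frac{V'}{V-\Lambda}-\frac{gc}T,\qquad \frac1{p\,(V-\Lambda)}=\frac cT .
\]
Thus \eqref{eq:dry} becomes
\begin{equation}\label{eq:fourier}
\fD=\big(V|_{z=1}-\Lambda\big)\int_0^1\frac{kc}T\,\exp\Big(-g\int_z^1\frac cT\,\rd z'\Big)\rd z .
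\end{equation}
Let $g=0$. If $\Lambda$ is real, then $kc>0$. Otherwise $\gamma\Im(kc)=(1+2(\gamma-1)\Re c)\Im c$ has the sign of $\Im\Lambda$. In both cases $\fD\neq0$.

Let $g>0$. We use $s=g\int_z^1T^{-1}\rd z'\in[0,S]$ as variable and put $\Gamma(s)=\int_0^sc\,\rd s'$. By \eqref{eq:fourier}, $\fD$ is a nonzero multiple of
\[
\mathfrak F(\Lambda)=1-e^{-\Gamma(S)}+(\gamma-1)\int_0^Sc^2e^{-\Gamma}\,\rd s .
\]
By \eqref{eq:disc},
\[
\Big|\int_0^Sc^2e^{-\Gamma}\rd s\Big|\le\int_0^S\Re c\;e^{-\Re\Gamma}\rd s=1-e^{-\Re\Gamma(S)}\le\big|1-e^{-\Gamma(S)}\big| ,
\]
and the right-hand side is positive. So $\mathfrak F\ne0$ if $\gamma<2$. If $\gamma=2$ and $\mathfrak F=0$, equality holds throughout. Then $1-e^{-\Gamma(S)}$ is a positive number and $c^2e^{-\Gamma}$ is negative for all $s$. At $s=0$ this contradicts $\Re c>0$.

Now let $\gamma>2$. Take $S=2/\eps$, with $V=\eps$ for $s<1/\eps$ and $V=1/\eps$ for $s>1/\eps$. Then $c$ is constant on each half. As $\eps\to0$, we have $\Gamma(1/\eps)\to-1/\Lambda$, the integral over the first half tends to zero, and $c\to1$ on the second half. Hence, locally uniformly in $\{\Re\Lambda<0\}$,
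\[
\mathfrak F(\Lambda)\longrightarrow1+(\gamma-1)e^{1/\Lambda}.
\]
The limit vanishes at $1/\Lambda=-\log(\gamma-1)+i\pi$, which lies in the open left half-plane. By Hurwitz's theorem, $\mathfrak F$ has a zero there for some fixed small $\eps$.

This zero persists if we approximate $V$ almost everywhere by smooth functions, bounded above and away from zero, for which $e^sV$ is constant near $s=0$ and $s=S$. Such a $V$ comes from a column. Indeed, put $p=p_1e^s$, $T=pV$ and $z=1-g^{-1}\int_0^sT\,\rd s'$, and choose $p_1>0$ so that $z=0$ at $s=S$. Lemma~\ref{lem:crossing} completes the proof.
\end{proof}

\begin{prop}\label{prop:eddy}
In \emph{(M2)}, every column with $\max T\le e^{2\pi}\min T$ is parabolic. For each $L>2\pi$ there is a column of mixed type with $\max T\le e^L\min T$.
\end{prop}

\begin{proof}
Now $c$ and $k$ do not depend on $z$. By \eqref{eq:dry}, $\fD$ is a nonzero multiple of $\int_0^1T^{-c}p^{-1}\rd z$. Suppose that $\max T\le e^{2\pi}\min T$, and let $T_1=(\max T\min T)^{1/2}$. By \eqref{eq:disc}, $|\Im c\,\log(T/T_1)|\le\pi/2$. Thus $\Re(T/T_1)^{-c}\ge0$, with strict inequality near a point where $T=T_1$. Hence $\fD\ne0$.

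Let $L>2\pi$ and $\bar\rho=1$. Take $T=1$ on $(0,z_0)$ and $T=e^L$ on $(z_0,1)$. The integral equals $I_1+I_2e^{-cL}$, where $I_1$ and $I_2$ are the integrals of $1/p$ over the two layers. The ratio $I_2/I_1$ is continuous in $z_0$ and takes all positive values. Choose $z_0$ with $I_2=e^\pi I_1$. Then $c=\pi(1+i)/L$ is a zero, and it corresponds to
\[
\Re\lambda=\frac{d_1}\gamma\Big(1-\Re\frac1c\Big)=\frac{d_1}\gamma\Big(1-\frac L{2\pi}\Big)<0 .
\]
By Hurwitz's theorem the zero persists when the jump is smoothed monotonically. It remains to apply Lemma~\ref{lem:crossing}.
\end{proof}

\noindent
For moist air we introduce two differential forms on $\cO$,
\[
\alpha:=\gamma^{-1}\,\ell\cdot\sK\,\rd Y,\qquad \tilde\alpha:=g\rho\,\nabla m\cdot\sK\,\rd Y .
\]
In these forms $\rho=p/\Theta(Y)$, and $p$ is a parameter.

\begin{prop}\label{prop:moist}
Let $\bar\rho^*>0$ and $Y^*\in\cO$.
\begin{enumerate}[(a)]
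\item If $1/2<\vartheta<1$, every column for which $|\bar\rho-\bar\rho^*|+\|Y-Y^*\|_{\rC^\vartheta}$ is small enough is parabolic.
\item Let $\Psi$ be a real analytic map from a disc around $0\in\R^2$ into $\cO$ with $\Psi(0)=Y^*$. Assume that $\rd\alpha(\partial_1\Psi,\partial_2\Psi)\ne0$ at the origin, for every $p>0$. If $0<\vartheta<1/2$, there are $y\in\rC_c^\infty((0,1);\R^2)$, arbitrarily small in $\rC^\vartheta$, for which $(\bar\rho^*,\Psi(y))$ is of mixed type.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\xi=(\omega,\varpi)^\top$ and $\sN_0=\begin{psmallmatrix}0&k/p\\0&0\end{psmallmatrix}$.

(a) We write \eqref{eq:ode} as
\[
\xi-\int_0^z\sN_0\xi\,\rd z'-\mathcal T\xi=(0,1)^\top,
\]
where $\mathcal T$ contains the integrals that involve $Y'$. The quantities $k$ and $\sR$, and their derivatives with respect to $(p,Y)$, are locally bounded uniformly in $\Re\lambda\le0$. For $\vartheta>1/2$, Young's inequality \cite{Yo} states that
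\[
\Big\|\int_0^\cdot f_1f_2'\,\rd z'\Big\|_{\rC^\vartheta}\le C_\vartheta\|f_1\|_{\rC^\vartheta}\|f_2-f_2(0)\|_{\rC^\vartheta}.
\]
Hence $\mathcal T$ has norm at most $C\|Y-Y^*\|_{\rC^\vartheta}$ on $\rC^\vartheta$. The operator $\int_0^z\sN_0$ is bounded on $\rC^\vartheta$ and its square is zero. A Neumann series gives
\[
\Big|\fD(\lambda)-\int_0^1\frac kp\,\rd z\Big|\le C\|Y-Y^*\|_{\rC^\vartheta},
\]
uniformly in $\Re\lambda\le0$. By \eqref{eq:disc}, $\fD$ has no zero there.

(b) For $Y=\Psi(y)$, the system \eqref{eq:ode} reads $\xi'=(\sN_0+\sN_1y_1'+\sN_2y_2')\xi$, where
\[
\sN_j(p,y)=\begin{pmatrix}k\,\ell\cdot\sR\,\partial_j\Psi&0\\ g\rho\,\nabla m\cdot\sR\,\partial_j\Psi&0\end{pmatrix},\qquad j=1,2 .
\]
We take three successive limits. In each of them the value $\omega(1)$ is holomorphic and locally bounded in the spectral parameter, so it converges locally uniformly.

\smallskip\noindent
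\textbf{Step 1.} \emph{Small and fast loops.}
For $\varphi\in\rC_c^\infty(0,1)$ and $A>0$, let
\[
y(z)=\eps\,\varphi(z)\big(\cos(Az/\eps^2),\ \sin(Az/\eps^2)\big).
\]
Then $\|y\|_{\rC^\vartheta}=O(\eps^{1-2\vartheta})$. As $\eps\to0$, the pressure converges uniformly to the pressure $p^*$ of the column $(\bar\rho^*,Y^*)$, and $p'$ stays bounded. The substitution $\xi=(I+\sum_j\sN_j(p,0)y_j)\tilde\xi$ leads to
\[
\tilde\xi'=\Big(\sN_0+\sum_{i,j=1}^2(\partial_i\sN_j+\sN_j\sN_i)\,y_iy_j'+O(\eps)\Big)\tilde\xi ,
\]
where the matrices are evaluated at $(p,0)$. In the weak-$*$ topology of $\rL^\infty$, both $y_1y_2'$ and $-y_2y_1'$ converge to $A\varphi^2/2$, while $y_1y_1'$ and $y_2y_2'$ converge to zero. By the Arzel\`a--Ascoli theorem, $\xi$ converges uniformly to the solution of
\[
\xi'=\Big(\sN_0+\frac{A\varphi^2}2\big(\partial_1\sN_2-\partial_2\sN_1+\sN_2\sN_1-\sN_1\sN_2\big)\Big)\xi ,
\]
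with the matrices evaluated at $(p^*,0)$.

\smallskip\noindent
\textbf{Step 2.} \emph{Large enclosed area.}
Put $\lambda=-A/\zeta$ with $\Re\zeta>0$, and let $A\to\infty$. Then $k\to1/\gamma$ and $A\sR\to\zeta\sK$, together with their derivatives. The products $A\sN_i\sN_j$ tend to zero. The limit system is
\[
\omega'=\zeta\,\frac{\varphi^2}2\,a\,\omega+\frac{\varpi}{\gamma p^*},\qquad
\varpi'=\zeta\,\frac{\varphi^2}2\,\tilde a\,\omega .
\]
Here $a(z)$ and $\tilde a(z)$ are the values of $\rd\alpha(\partial_1\Psi,\partial_2\Psi)$ and $\rd\tilde\alpha(\partial_1\Psi,\partial_2\Psi)$ at $y=0$ and $p=p^*(z)$. After exchanging $y_1$ and $y_2$ if necessary, we have $a>0$.

\smallskip\noindent
\textbf{Step 3.} \emph{A thin layer.}
Let $\varphi^2/2$ concentrate to the unit mass at $z_0\in(0,1)$. Put $\nu=\tilde a(z_0)/a(z_0)$ and $E=e^{a(z_0)\zeta}$. In the limit, crossing $z_0$ maps $(\omega,\varpi)$ to $(E\omega,\ \varpi+\nu(E-1)\omega)$. Let $I_1$ and $I_2$ be the integrals of $(\gamma p^*)^{-1}$ over $(0,z_0)$ and $(z_0,1)$. Then $\omega(1)$ converges to
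\begin{equation}\label{eq:limitdet}
I_1(1+\nu I_2)\,E+I_2(1-\nu I_1).
\end{equation}
The function $1+\nu I_2$ is real analytic in $z_0\in[0,1]$ and equals one at $z_0=1$. So it does not vanish for small $z_0>0$. For such $z_0$, \eqref{eq:limitdet} vanishes at some $E$ with $|E|>1$, and hence at some $\zeta$ with $\Re\zeta>0$.

By Hurwitz's theorem we can now choose $\varphi$, then $A$, and then any small $\eps$, such that $\fD$ has a zero with $\Re\lambda<0$. Lemma~\ref{lem:crossing} gives the assertion.
\end{proof}

\section{Nonlinear estimates}\label{sec:nonlinear}
\noindent
We begin with the estimate needed for existence. Given $h\in\E_1$, put $U=U_0+h$ and $X=x+\int_0^tb(U)\,\rd t'$. Then \eqref{eq:lagrange} reads $(\dt-\bA_0)h=\cN(h)$, where
\[
\cN(h):=\bA_0U_0+\big(\bA(X,U)-\bA_0\big)U+\cB_1\nablaH^2X+G_1 .
\]

\begin{lem}\label{lem:contraction}
For small $\eta,\tau>0$ and all $h,\tilde h\in\E_1$ of norm at most $\eta$,
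\[
\|\cN(0)\|_{\E_0}\le C\tau^{1/4},\qquad
\|\cN(h)-\cN(\tilde h)\|_{\E_0}\le C(\eta+\tau^{1/4})\|h-\tilde h\|_{\E_1}.
\]
The constant $C$ is independent of $\eta$ and $\tau$, and locally uniform in the datum.
\end{lem}

\begin{proof}
We use the inequalities
\begin{equation}\label{eq:products}
\|f\|_{\cX_\infty}^2\le C\|f\|_{\cX_0}\|f\|_{\cX_1},\qquad \|f_1f_2\|_{\cX_0}\le C\|f_1\|_{\cX_\infty}\|f_2\|_{\cX_0}.
\end{equation}
In particular, $\cX_1$ is an algebra, and smooth compositions are locally Lipschitz on it. Vertical integration maps $\cX_0$ into $\cX_\infty$.

The right-hand side of \eqref{eq:lagrange2} is the sum of a term linear in $\nablaH^2U$ and a term quadratic in $\nablaH U$. Hence $h\mapsto b(U)$ is bounded and Lipschitz with values in $\rL^2(0,\tau;\rH^7(\T^2))$. Therefore $h\mapsto X-x\in\rC([0,\tau];\rH^7(\T^2))$ has size and Lipschitz constant at most $C\tau^{1/2}$.

Coefficients which do not involve $\nabla U$ are Lipschitz functions of $(X-x,U)\in\rH^7\times\cX_1$ near $(0,U_0)$, with values in $\cX_1$. The same holds for $\cW$ as an operator from $\cX_0$ to $\cX_\infty$. By \eqref{eq:products} it also holds for $\dz U\,\cW$ and $\cH^{-1}$ as operators on $\cX_0$, and thus for $\bA(X,U)\colon\cX_2\to\cX_0$. Since $\|U\|_{\rL^2(0,\tau;\cX_2)}\le C(\eta+\tau^{1/2})$, the term $(\bA(X,U)-\bA_0)U$ has Lipschitz constant $C(\eta+\tau^{1/2})$.

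By Assumption~\ref{asu:structure} and the formula for $G_0$, each remaining term arises by applying $I$, $\dz U\,\cW$ or $\cH^{-1}$ to a product. This product has at most two factors $\nabla U$, possibly under integral signs. Its other factors, including $\nablaH^2X$, are bounded and Lipschitz in $\cX_\infty$. We estimate one factor $\nabla U$ in $\rL^\infty(0,\tau;\cX_0)$ and the other in $\rL^2(0,\tau;\cX_\infty)$. By \eqref{eq:products},
\[
\|\nabla h\|_{\rL^2(0,\tau;\cX_\infty)}\le C\tau^{1/4}\|h\|_{\E_1}.
\]
These terms therefore have size and Lipschitz constant at most $C\tau^{1/4}$.
\end{proof}

\noindent
The second estimate is the key to non-existence. If a regular solution exists near a column of mixed type, then some derivatives of order $s+2$ of its datum are controlled by derivatives of order $s+1$.

Fix $\bar\rho_0$, $v_0$ and a function $Y_0^\circ$ for which the column at $x_0$ is of mixed type. Let $\Sigma$, $\cE$ and $\eps_0$ be given by Lemma~\ref{lem:energy} for this datum. Choose a $\rC^1$-neighborhood $\mathcal V$ of $Y_0^\circ$ on which $\bA_0\colon\rH^2\to\rL^2$ differs from its value at $Y_0^\circ$ by at most $\eps_0/2$. Let $\mathcal V_N$ be the set of those $Y_0\in\mathcal V$ which admit a regular solution on $[0,1/N]$ bounded by $N$.

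\begin{prop}\label{prop:smoothing}
For all integers $s\ge0$ and $N\ge1$ there are a nonzero function $\psi\in\rC_c^\infty(\Sigma)$ and an increasing function $\Xi$ such that
\[
\cE\big(\psi\,\partial_{x_1}^{s+1}U_0\big)\ge-\Xi\big(\|U_0\|_{\rC^{s+1}}\big)\qquad\text{for all }Y_0\in\mathcal V_N .
\]
\end{prop}

\begin{proof}
We work with the Lagrangian unknowns. Constants $C_N$ do not depend on $s$ or $Y_0$. Constants $C_s$ may also depend on $s$ and, monotonically, on $\|U_0\|_{\rC^{s+1}}$. Along with the assertion we prove the following statement by induction.
\begin{itemize}
\item[$(I_s)$] There is a cylinder $Q_s=(0,\tau_s)\times\Sigma_s\times(0,1)$, independent of $Y_0$, where $\Sigma_s\subset\Sigma$ is a disc around $x_0$, such that $\nabla^2U$ and $\nablaH^2X$ are bounded by $C_s$ in
\[
\cM_s:=\{f\in\rL^\infty(Q_s):\ \nablaH^jf\in\rL^2(Q_s)\text{ for }j\le s\}.
\]
\end{itemize}
The statement $(I_0)$ holds by Section~\ref{sec:lagrange}. Assume $(I_s)$.

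\smallskip\noindent
\textbf{Step 1.} \emph{Commutators.}
We apply the Gagliardo--Nirenberg inequality on $\Sigma_s$ for fixed $(t,z)$ and integrate. This gives
\begin{equation}\label{eq:moser}
\|\nablaH^if_1\,\nablaH^jf_2\|_{\rL^2(Q_s)}\le C\|f_1\|_{\cM_s}\|f_2\|_{\cM_s},\qquad i+j\le s .
\end{equation}
In the same way, $\cM_s$ is stable under smooth compositions. It is also stable under vertical integration. Hence every coefficient $a$ satisfies $\|a\|_{\cM_s}+\|\nablaH a\|_{\cM_s}\le C_s$.

Let $\partial=\delta_\eta\partial_x^\beta$, where $|\beta|=s$ and $\delta_\eta$ is a difference quotient with step $\eta$ in a horizontal coordinate direction. Let $f^\eta$ be the corresponding translate of $f$. Then
\[
\partial(af)-a\,\partial f=\partial_x^\beta\big((\delta_\eta a)f^\eta\big)+[\partial_x^\beta,a]\,\delta_\eta f .
\]
A difference quotient is an average of translates of a derivative. So \eqref{eq:moser} applies to every term on the right, with $\nablaH a$ and $f$ as the two factors. On a smaller disc, and uniformly for small $\eta$, we obtain
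\begin{equation}\label{eq:commutator}
\|\partial(\cB f)-\cB\,\partial f\|_{\rL^2}\le C_s\|f\|_{\cM_s}
\end{equation}
for each of the column operators $\cB$ in \eqref{eq:lagrange} and \eqref{eq:lagrange2}.

\smallskip\noindent
\textbf{Step 2.} \emph{Localization.}
Choose $\psi\in\rC_c^\infty(\Sigma_s)$ equal to one near $x_0$. Let $\tau\le\tau_s$, and let $\chi(t)$ be smooth and nonincreasing, with $\chi=1$ near $0$ and $\chi(\tau)=0$. Put $h=\chi\psi\,\partial U$. By $(I_s)$ and \eqref{eq:lagrange}, $\dt U\in\cM_s$, so $h$ is admissible in Lemma~\ref{lem:energy}. All norms below are taken over $(0,\tau)\times\Omega$.

The function $h$, and all terms in which a derivative falls on a cutoff, are bounded in $\rL^2$ by $(I_s)$. Hence \eqref{eq:lagrange} and \eqref{eq:commutator} give
\[
\|\dt h-\bA(X,U)h\|_{\rL^2}\le C_N\|\chi\psi\,\partial\nablaH^2X\|_{\rL^2}+C_s .
\]
Likewise, \eqref{eq:lagrange2} shows that $\dt(\psi\,\partial\nablaH^2X)-\cB_2\nablaH^2(\psi\,\partial U)$ is bounded by $C_s$ in $\rL^2$. We integrate this in time. Since $\nablaH^2X$ vanishes at $t=0$ and $\chi$ is nonincreasing,
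\begin{equation}\label{eq:Xbound}
\|\chi\psi\,\partial\nablaH^2X\|_{\rL^2}\le C_N\tau\|h\|_{\rL^2(0,\tau;\rH^2)}+C_s .
\end{equation}

\smallskip\noindent
\textbf{Step 3.} \emph{The energy inequality.}
By \eqref{eq:close} and the choice of $\mathcal V$, inequality \eqref{eq:energy} applies to $\bA(X,U)$ if $\tau$ is small in terms of $N$. We integrate it over $(0,\tau)$ and use $h(\tau)=0$. After decreasing $\tau$ once more, the first term on the right of \eqref{eq:Xbound} can be absorbed. We arrive at
\begin{equation}\label{eq:key}
\tfrac12\|h\|_{\rL^2(0,\tau;\rH^2)}^2\le\cE(\psi\,\partial U_0)+C_s .
\end{equation}
The left-hand side is nonnegative, so the assertion follows as $\eta\to0$. Moreover, $|\cE(\psi\,\partial U_0)|\le C\|U_0\|_{\rC^{s+2}}^2$. Thus \eqref{eq:key} and \eqref{eq:Xbound} bound the difference quotients uniformly in $\eta$. This proves $(I_{s+1})$ on a cylinder where $\chi\psi=1$.
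\end{proof}

\section{Proof of the Main Theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:ill}]
By Lemma~\ref{lem:det}, $\mathcal U$ is open in the separable Fr\'echet space of smooth functions with Neumann boundary conditions. It is covered by countably many neighborhoods $\mathcal V$ as in Section~\ref{sec:nonlinear}. Every $Y_0\in\mathcal V$ with a regular solution belongs to some $\mathcal V_N$. It therefore suffices to show that $\mathcal V_N$ is nowhere dense. Density of the unsolvable data then follows from Baire's theorem.

Suppose that $Y_0$ is an interior point of the closure of $\mathcal V_N$. Then there is $s$ such that the closure contains all admissible functions which are close enough to $Y_0$ in $\rC^s$. With $\phi$ from \eqref{eq:negative}, consider
\[
Y_0^{(j)}=Y_0+j^{-s-1}\cos(2\pi jx_1)\,\phi(z),\qquad U_0^{(j)}=(v_0,Y_0^{(j)}),\qquad j\in\mathbb N .
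\]
These functions converge to $Y_0$ in $\rC^s$, so they lie in the closure for large $j$. They are also bounded in $\rC^{s+1}$. By Proposition~\ref{prop:smoothing} and approximation, $\cE(\psi\,\partial_{x_1}^{s+1}U_0^{(j)})$ is bounded from below.

On the other hand, $\psi\,\partial_{x_1}^{s+1}U_0^{(j)}$ is the sum of a fixed function and $(0,\psi_j\phi)$. Here $\|\psi_j\|$ is bounded and $\|\nablaH\psi_j\|$ is comparable to $j$. By \eqref{eq:negative},
\[
\cE\big(\psi\,\partial_{x_1}^{s+1}U_0^{(j)}\big)\le-c_0j^2+Cj\longrightarrow-\infty .
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:well}]
\textbf{Step 1.} \emph{Existence.}
By Lemmas~\ref{lem:maxreg} and \ref{lem:contraction}, the map $(\dt-\bA_0)^{-1}\cN$ is a contraction of the ball of radius $\eta$ in $\E_1$, if first $\eta$ and then $\tau$ are chosen small. Its fixed point solves \eqref{eq:lagrange}. The same $\eta$ and $\tau$ work for nearby data.

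\smallskip\noindent
\textbf{Step 2.} \emph{The solution is regular.}
For $1<r<\infty$, let $\rW_r$ be the space of functions of $(t,z)$ with one derivative in $t$ and two in $z$ in $\rL^r$. Since $\rH^5(\T^2)\subset\rC^3(\T^2)$, the functions $\nablaH^jU(\cdot,x,\cdot)$ with $j\le3$ are bounded in $\rW_2$, uniformly in $x$. In particular they are H\"older continuous. Also $\dz U(\cdot,x,\cdot)$ is bounded in $\rL^\infty_t\rL^2_z\cap\rL^6_{t,z}$.

We integrate by parts in $z$ wherever $\dz^2Y$ occurs under an integral sign. For fixed $x$, equation \eqref{eq:lagrange} then becomes
\[
\dt U-\operatorname{diag}\Big(\frac{\mu}{m\rho}I,\,M\Big)\dz^2U=f,\qquad |f|\le C(1+|\dz U|^2),
\]
with $M$ from \eqref{eq:M}. The matrix is triangular and H\"older continuous, with positive diagonal. So the $\rL^r$ and Schauder estimates for the scalar Neumann problem \cite[Chapter~IV]{LSU} apply to one component after another.

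From $f\in\rL^3$ we get $U\in\rW_3$. Hence $\dz U\in\rL^8$, $f\in\rL^4$ and $U\in\rW_4$. Now $\dz U$, and with it $f$, is H\"older continuous. The Schauder estimate bounds $\dt U$ and $\dz^2U$, uniformly in $x$.

For the mixed derivatives, let $U_j$ be the $j$-th horizontal Littlewood--Paley block of $U$. Then $\|U_j\|_\infty\le C2^{-3j}$ and $\|\dz^2U_j\|_\infty\le C$. Interpolation in $z$ gives $\|\nablaH\dz U_j\|_\infty\le C2^{-j/2}$, which is summable. Thus $\nabla^2U$ is bounded.

We return to Eulerian coordinates, and define $\rho$ and $w$ by \eqref{eq:flow}, \eqref{eq:factor} and \eqref{eq:avg}. All reductions in Section~\ref{sec:model} were equivalences, so we obtain a regular solution.

\smallskip\noindent
\textbf{Step 3.} \emph{Uniqueness and continuity.}
By \eqref{eq:close} we may decrease $\tau$ so that \eqref{eq:energy} applies to $\bA(X,U)$. Let $(\tilde X,\tilde U)$ come from another regular solution with the same datum, and put $h=U-\tilde U$. All second derivatives are bounded. Hence \eqref{eq:lagrange} and \eqref{eq:lagrange2} give
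\[
\|\dt h-\bA(X,U)h\|\le C\big(\|h\|_{\rH^1}+\|X-\tilde X\|_{\rH^2}\big),\qquad
\|X-\tilde X\|_{\rH^2}\le C\int_0^t\|h\|_{\rH^2}\,\rd t' .
\]
By \eqref{eq:energy}, the function $\cE(h(t))+\int_0^t\|h\|_{\rH^2}^2\rd t'$ satisfies a linear Gronwall inequality with initial value zero. Thus $h=0$. Continuous dependence follows from uniqueness, the uniform bounds and the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The positive statements follow from Theorem~\ref{thm:well} and Propositions~\ref{prop:fourier}, \ref{prop:eddy} and \ref{prop:moist}(a).

For the negative statements, we regard a column of mixed type as a datum independent of $x$, with $v_0=0$. By Theorem~\ref{thm:ill}, an arbitrarily small smooth perturbation of $Y_0$ makes it unsolvable. This proves (a). It also proves (b), if we take $2\pi<L<\log K$. For (c) we have to check the hypothesis of Proposition~\ref{prop:moist}(b).

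In (M3), we use $\ell=(1/T,R'/R)$ and $1/\rho=RT/p$ to find
\[
\alpha=\frac1p\Big(\frac{\kappa R}{c_p}\,\rd T+\kappa_qR'T\,\rd q\Big),\qquad
\rd\alpha=\frac1p\Big(\kappa_qR'-\kappa\Big(\frac R{c_p}\Big)'\Big)\rd T\wedge\rd q .
\]
The last coefficient is positive, so we can take $\Psi(y)=Y^*+y$.

In (M4), let $\Psi$ parametrize the surface through $Y^*$ on which $q_{\mathrm r}$ and $\Theta/m$ are constant. We use $m$ and $r=1+q_{\mathrm v}$ as coordinates on it. There $\gamma=(m+r)/m$ and $\rd T/T=\rd m/m-\rd r/r$. Hence
\[
\alpha=\frac1\gamma\Big(\frac{\rd T}{mT}+\frac{\rd r}r\Big)=\frac{\rd m}{m(m+r)}+\frac{(m-1)\,\rd r}{r(m+r)},
\]
and
\[
\rd\alpha=\frac1{(m+r)^2}\Big(1+\frac1r+\frac1m\Big)\rd m\wedge\rd r\ne0 .
\]
For a column with values in this surface, $m\rho$ is a constant multiple of $p$. If $g>0$, it follows that $\dz\log(m\rho)=\dz\log p<\gamma^{-1}\dz\log p$. This strict inequality persists under small perturbations.
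\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
Suppose that such a sequence exists. Along a subsequence, $\rho$, $U$ and $\nabla U$ converge uniformly. The functions $\dt\rho$, $\nabla\rho$, $\dt U$, $\nabla^2U$, $w$ and $\dz w$ converge weakly-$*$ in $\rL^\infty$. The equations for $v$ and $Y$ are affine in the latter quantities, and the continuity equation can be written in divergence form. So these equations pass to the limit, as do the boundary and initial conditions. Finally,
\[
m\rho\,\rD_tw=\dt(m\rho w)+\div(m\rho wu)-\rho w\,\rD_tm
\]
is bounded in the sense of distributions, and so is $\cL_3u$. Hence \eqref{eq:vertical} converges to the hydrostatic relation. The limit is a regular solution for an unsolvable datum, which is impossible.
\end{proof}

\end{document}
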